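\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dB}{\dot{\mathbb{B}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\eps}{\varepsilon}
\newcommand{\cg}{\check\gamma}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\dv}{div}

\begin{document}
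\title{A short proof of global well-posedness for the compressible Euler
system with damping in hybrid Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small solutions of the compressible Euler system with damping in
$\R^d$ whose low frequencies lie in an $L^p$-based Besov space,
$2\le p<\infty$, and whose high frequencies lie in an $L^2$-based one.
Crin-Barat and Song obtained global well-posedness in this setting, uniformly
in the relaxation time, by inserting medium-frequency regimes with intermediate
Lebesgue exponents. We give a much shorter proof of their theorem and deduce
the relaxation limit.

All the interactions between different exponents are handled by one commutator
estimate, which follows from a single frequency cut and the mean value formula.
The medium frequencies need no a priori estimate of their own, and uniqueness
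comes from the finite speed of propagation. We also show that the version of
the uniform bound with one frequency threshold and no intermediate exponent
holds if and only if $p\le4$.
\end{abstract}

\section{Introduction}
\subsection{Presentation of the model}
This paper deals with the damped compressible Euler system in $\R^d$, $d\ge1$:
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\varrho+\dv(\varrho V)=0,\\
&\partial_t(\varrho V)+\dv(\varrho V\otimes V)+\nabla P(\varrho)
 +\eps^{-1}\varrho V=0.
\end{aligned}\right.
\end{equation}
Here $\varrho$ is the density, $V$ the velocity, $\eps>0$ the relaxation time,
and $P(\varrho)=A\varrho^\gamma$ with $A>0$ and $\gamma>1$. We look for strong
solutions near the rest state $(1,0)$. On the slow time scale, the unknowns
$(\rho,v)(t,x)=(\varrho,\eps^{-1}V)(t/\eps,x)$ satisfy
\begin{equation}\label{slow}
\partial_t\rho+\dv(\rho v)=0,\qquad
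\eps^2(\partial_tv+v\cdot\nabla v)+\frac{\nabla P(\rho)}{\rho}+v=0.
\end{equation}
For $\eps=0$ the second equation is Darcy's law, and the first one becomes the
porous medium equation
\begin{equation}\label{pm}
\partial_t\cN-\Delta P(\cN)=0.
\end{equation}

\subsection{Literature review}
The friction in \eqref{euler} acts on the velocity only. Shizuta and Kawashima
\cite{SK} found the condition under which such a partial dissipation spreads to
all the unknowns. Small global solutions in Sobolev spaces were constructed by
Sideris, Thomases and Wang \cite{STW} for \eqref{euler}, and by Yong \cite{Y}
and Beauchard and Zuazua \cite{BZ} for general systems. Crin-Barat and Danchin
\cite{CBD2} developed the theory in critical homogeneous Besov spaces.

The strong relaxation limit was studied by Junca and Rascle \cite{JR} in one
dimension, and by Coulombel and Goudon \cite{CG} and Xu and Wang \cite{XW} in
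several dimensions. An explicit rate in $\R^d$ was obtained in \cite{CBD3}.

\subsection{Hybrid \texorpdfstring{$L^2$--$L^p$}{L2-Lp} results and aims of
the paper}
By Brenner's theorem \cite{B}, symmetric hyperbolic systems are as a rule
ill-posed in $L^p$ for $p\ne2$. The low frequencies of \eqref{euler}, however,
behave parabolically. Crin-Barat and Danchin \cite{CBD3} used this to place
them in $\dB^{d/p}_{p,1}$, keeping the high frequencies in
$\dB^{d/2+1}_{2,1}$, when
\begin{equation}\label{range}
2\le p\le4\qquad\text{and}\qquad \frac12-\frac1p\le\frac1d.
\end{equation}
Xu and Zhang \cite{XZ} treated general pressure laws, and Zhang, Sui and Li
\cite{ZSL} the case $p<2$.

The work closest to ours is that of Crin-Barat and Song \cite{CS}, who reached
every $p\in[2,\infty)$. They noticed that two very low frequencies cannot
produce a high one, so that the exponent can be lowered from $p$ to $2$ in small
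steps. That idea and the theorem it leads to are theirs. Our aim is a short and
self-contained proof of this theorem in its general form
\cite[Theorem 4.1]{CS}. We use no estimate from \cite{CS}, and no product or
commutator law in hybrid spaces from elsewhere.

\section{Main results}
\subsection{Symmetric form of the system}
Let $\cg=(\gamma-1)/2$, $\bar c=\sqrt{\gamma A}/\cg$ and
$c=\bar c(\rho^{\cg}-1)$. Then \eqref{slow} becomes
\begin{equation}\label{sym}
\left\{\begin{aligned}
&\partial_tc+v\cdot\nabla c+\cg(c+\bar c)\dv v=0,\\
&\eps^2(\partial_tv+v\cdot\nabla v)+\cg(c+\bar c)\nabla c+v=0,
\end{aligned}\right.
\qquad (c,v)|_{t=0}=(c_0,v_0).
\end{equation}
The defect in Darcy's law is the damped mode
$\cW=v+\cg(c+\bar c)\nabla c=v+\nabla P(\rho)/\rho$.

\subsection{Functional spaces}
Fix a smooth, radial, nonincreasing function $\chi$, equal to $1$ on
$B(0,\frac34)$ and supported in $B(0,\frac43)$. Set $\dot S_j=\chi(2^{-j}D)$,
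$\ddj=\dot S_{j+1}-\dot S_j$ and $f_j=\ddj f$. The spectrum of $f_j$ lies in
$\{\frac342^j\le|\xi|\le\frac832^j\}$. Data and solutions are taken in the space
$\mathcal S_h'$ of tempered distributions with $\|\dot S_jf\|_{L^\infty}\to0$
as $j\to-\infty$. We write
\[
\|f\|_{\dB^s_{p,1}}=\sum_{j\in\Z}2^{js}\|f_j\|_{L^p},\qquad
\cB=\dB^{d/p}_{p,1}.
\]
Given a threshold $J\in\Z$, let
\begin{equation}\label{lh}
\|f\|^\ell_s=\sum_{j<J}2^{j(\frac dp+s)}\|f_j\|_{L^p},\qquad
\|f\|^h=\sum_{j\ge J}2^{j(\frac d2+1)}\|f_j\|_{L^2}.
\end{equation}
We measure data and solutions with the functionals of \cite{CBD3,CS}:
\begin{align*}
X_{J,0}&=\|(c_0,\eps v_0)\|_0^\ell+\eps\|(c_0,\eps v_0)\|^h,\\
X_J&=\sup_{t\ge0}\Big(\|(c,\eps v)\|_0^\ell+\eps\|(c,\eps v)\|^h\Big)
 +\Big(\int_0^\infty\big(\|v\|_0^\ell\big)^2dt\Big)^{1/2}\\
&\quad+\int_0^\infty\Big(\|c\|_2^\ell+\|v\|_1^\ell+\frac1\eps\|\cW\|_0^\ell
 +\frac1\eps\|(c,\eps v)\|^h\Big)dt.
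\end{align*}
The relevant threshold is $J^\eps=\lfloor\log_2\eps^{-1}\rfloor+k_0$, with
$k_0\in\Z$ independent of $\eps$.

Uniqueness is always meant among all solutions that are bounded and Lipschitz
on each strip $[0,T]\times\R^d$. By Bernstein's inequality and the equations,
this class contains every solution with $X_J<\infty$.

\subsection{Main results}
We begin with the statement that involves only the exponents $p$ and $2$.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $p\in[2,\infty)$. Set $K=0$ if $p\le4$, and
$K=\lceil\max\{p,d\}\rceil$ if $p>4$. There exist $k_0\in\Z$ and $\eta,C>0$
with the following property. For every $\eps>0$ and all data such that
$X_{J^\eps,0}\le\eta$, problem \eqref{sym} has a unique global solution, and
\[
X_{J^\eps+K}\le C X_{J^\eps,0}.
\]
\end{thm}

This is a consequence of Theorem \ref{thm:gen}, which allows intermediate
exponents and contains \cite[Theorem 4.1]{CS}. For $p>4$, some shift of the
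threshold is unavoidable.

\begin{prop}\label{prop:sharp}
Let $p>4$, $d\ge1$, $\eps>0$ and $J\in\Z$. There is a sequence of Schwartz data
with $X_{J,0}\to0$ whose smooth solutions exist up to a common time $t_0>0$ and
satisfy $\liminf\|(c,\eps v)(t_0)\|^h>0$. In particular, Theorem
\ref{thm:main} with $K=0$ is false for $p>4$, whatever $k_0$, $\eta$ and $C$.
\end{prop}

\begin{rem}
The hypothesis of Theorem \ref{thm:main} and its existence and uniqueness
assertions are exactly those of \cite[Theorem 2.1]{CS}. The bound is printed
there with $K=0$ for all $p$. We prove the printed bound in all the cases where
it is true, namely for $p\le4$ in any dimension. For $p>4$, the only change is
that the blocks $J^\eps\le j<J^\eps+K$ of the solution are measured in $L^p$
instead of $L^2$. A shifted bound of this kind is what
\cite[Theorem 4.1]{CS} yields; compare \cite[Remark 4.1]{CS}, where the medium
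frequencies of the data are taken in $L^2$.
\end{rem}

The uniform bound gives the relaxation limit.

\begin{thm}\label{thm:relax}
Let $(c,v)$ be given by Theorem \ref{thm:main} or Theorem \ref{thm:gen}, with
$\eta$ small enough, and let $\rho$ be the corresponding density. Let $\cN$ be
a solution of \eqref{pm} such that $\cN-1$ has norm at most $\eta$ in
$\mathcal C_b(\R^+;\cB)\cap L^1(\R^+;\dB^{d/p+2}_{p,1})$. Then, for
$\delta\in(0,1]$ and $m\in[1,\infty]$,
\begin{gather*}
\|\rho-\cN\|_{L^\infty(\R^+;\dB^{d/p-\delta}_{p,1})\cap
 L^{2/(1+\delta)}(\R^+;\dB^{d/p+1}_{p,1})}
\le C\Big(\|\rho_0-\cN_0\|_{\dB^{d/p-\delta}_{p,1}}+\eps^\delta\Big),\\
\|\cW\|_{L^m(\R^+;\cB)}\le C\eps^{\frac2m-1}.
\end{gather*}
\end{thm}

\begin{rem}
Such an $\cN$ exists whenever $\cN_0-1$ is small in $\cB$, see \cite{CBD3}.
Theorem \ref{thm:relax} is \cite[Theorem 2.2]{CS}, with the rate for $\cW$
that is derived in the proof given there. The statement in \cite{CS} displays
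the rate $\eps$ for all $m<2$, but $\eps^{2/m-1}$ is optimal, see Remark
\ref{rem:rate}.
\end{rem}

\subsection{Strategy of the proof}
The linear analysis is the usual one. As in \cite{CBD3}, we remove $\eps$ by
scaling, use a Lyapunov functional of the type of \cite{SK,BZ} in high
frequencies, and use the damped mode in low frequencies. The latter is modelled
on the effective velocity of Hoff \cite{Ho} and Haspot \cite{Ha}.

What we simplify is the nonlinear analysis. In \cite{CS} it rests on four
product and commutator laws proved with paraproducts. They are applied term by
term in the high and medium regimes, to quadratic and cubic expressions, and the
work is then repeated for the difference of two solutions. We replace this by
three observations.

\medskip\noindent\textbf{i) One frequency cut is enough.}
The commutator
\[
\fC_j(f,g)=\ddj(f\nabla g)-f\nabla g_j
\]
obeys the elementary bound
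$\|\fC_j(f,g)\|_{L^q}\lesssim2^{-j}\|\nabla f\|_{L^\alpha}\|\nabla g\|_{L^\beta}$,
$\frac1q=\frac1\alpha+\frac1\beta$, which is \emph{symmetric} in $f$ and $g$.
Moreover, it vanishes when both arguments are truncated by $\dot S_{j-2}$. So
one argument, it does not matter which, may be replaced by its blocks of index
$k\ge j-2$. The other one is not decomposed, and its gradient supplies the
missing integrability. This treats the high and medium frequencies at once.

\medskip\noindent\textbf{ii) The hybrid space is an algebra.}
This follows from i) and the Leibniz rule. We may therefore pass freely between
the sound speed and the enthalpy, which is a quadratic polynomial in $c$. The
sound speed makes the system symmetric. The enthalpy, used in
\cite{CBD2,ZSL} among others, makes the damped mode linear and leaves only three
quadratic terms. One estimate then covers all frequencies below the threshold.
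The algebra property also provides smooth approximations of the data.

\medskip\noindent\textbf{iii) Uniqueness is local.}
The solutions are Lipschitz, so the classical energy estimate in cones applies
regardless of their decay at infinity.

\subsection{Outline of the paper}
Section \ref{sec:laws} states the product and commutator estimates. Theorem
\ref{thm:main} is proved in Section \ref{sec:gwp} and Theorem \ref{thm:relax}
in Section \ref{sec:relax}. Appendix \ref{app:A} lists the textbook facts
(T1)--(T3) that we use and proves Lemmas \ref{lem:comm} and \ref{lem:prod}.
Appendix \ref{app:B} settles the case of a single threshold. It is not needed
for \cite[Theorem 4.1]{CS}.

\section{Product and commutator estimates}\label{sec:laws}
\subsection{Refined functional spaces}
In this section the threshold is $0$. We set $r=\max\{p,d\}$.

\begin{defn}
A \emph{profile} is a nonincreasing sequence $q=(q_j)_{j\in\Z}$ such that
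$q_j=2$ for $j\ge0$ and $q_j=p$ for $j<-K$, for some integer $K\ge0$. It is
\emph{admissible} if
\begin{equation}\label{adm}
\frac1{q_j}-\frac1{q_{j-2}}\le\frac1r\qquad\text{for all }j\in\Z.
\end{equation}
\end{defn}

The profile with $K=0$ is called the \emph{step profile}. It is admissible
exactly under condition \eqref{range}. Given a profile and $s\in\{0,1,2\}$, we
define
\[
|f|_s=\sum_{j\in\Z}\min\{1,2^j\}^s\,\omega_j\|f_j\|_{L^{q_j}},\qquad
\omega_j=2^{jd/q_j}\max\{1,2^j\}.
\]
We denote by $|f|_s^\ell$ the part $j<0$ of this sum and by $|f|^h$ the part
$j\ge0$, which does not depend on $s$. Implicit constants may depend on $d$,
$\gamma$, $A$, $k_0$ and the profile, but not on $\eps$, the time or the data.

The definition and the Cauchy--Schwarz inequality give
\begin{equation}\label{scale}
|f|_2\le|f|_1\le|f|_0,\qquad |f|_1^2\le|f|_0|f|_2,\qquad
\sum_{j\ge-K-2}\omega_j\|f_j\|_{L^{q_j}}\lesssim|f|_2.
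\end{equation}
Bernstein's inequality gives
\begin{equation}\label{emb}
\|f\|_{L^\infty}\lesssim\|f\|_\cB\lesssim|f|_0,\qquad
\|\nabla f\|_\cB\lesssim|f|_1,\qquad
N(f):=\sup_{r\le\alpha\le\infty}\|\nabla f\|_{L^\alpha}\lesssim|f|_0.
\end{equation}
For the last bound, note that
$\|\nabla f_j\|_{L^\alpha}\lesssim2^{j(1-d/\alpha)}2^{jd/q_j}\|f_j\|_{L^{q_j}}$
because $\alpha\ge p$, and that $2^{j(1-d/\alpha)}\le\max\{1,2^j\}$ because
$\alpha\ge d$.

\subsection{Product and commutator laws}
Below, $f,g\in\mathcal S_h'$ are such that $|f|_0$ and $|g|_0$ are finite.

\begin{lem}\label{lem:comm}
For every admissible profile,
\begin{equation}\label{comm}
\sum_{j\ge-K}\omega_j\|\fC_j(f,g)\|_{L^{q_j}}\lesssim|f|_0|g|_2+|f|_2|g|_0.
\end{equation}
\end{lem}

\begin{lem}\label{lem:prod}
For every profile that satisfies \eqref{comm},
\begin{align}
|f\nabla g|_0^\ell&\lesssim|f|_0|g|_1+|f|_2|g|_0,\label{prod1}\\
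|fg|_s&\lesssim|f|_0|g|_s+|f|_s|g|_0,\qquad s\in\{0,2\}.\label{prod2}
\end{align}
\end{lem}

The next lemma serves only to obtain $K=0$ in Theorem \ref{thm:main} when
$d\ge5$ and $\frac{2d}{d-2}<p\le4$.

\begin{lem}\label{lem:step}
If $p\le4$, the step profile satisfies \eqref{comm} in every dimension.
\end{lem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:gwp}
Given a profile $q$, define $X^q_{J,0}$ and $X^q_J$ like $X_{J,0}$ and $X_J$,
with $\|f\|_s^\ell$ in \eqref{lh} replaced by
\[
\sum_{j<J}2^{j(d/q_{j-J}+s)}\|f_j\|_{L^{q_{j-J}}}.
\]
We prove the following general result.

\begin{thm}\label{thm:gen}
Let $d\ge1$ and $p\in[2,\infty)$. Let $q$ be an admissible profile or, more
generally, a profile that satisfies \eqref{comm}. For every sufficiently
negative $k_0\in\Z$ there exist $\eta,C>0$ with the following property. For
every $\eps>0$ and all data such that $X^q_{J^\eps,0}\le\eta$, problem
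\eqref{sym} has a unique global solution, and
\[
X^q_{J^\eps}\le CX^q_{J^\eps,0}.
\]
\end{thm}

\begin{rem}
The sequences $2=p_0<p_1<\dots<p_R<p_{R+1}=p$ of \cite[Definition 4.1]{CS}
satisfy $1/p_i-1/p_{i+1}\le1/r$ for $0\le i\le R$. Given such a sequence and
any band width $N_0\ge2$, set $K=N_0R$ and $q_j=p_i$ for
$-N_0i\le j<-N_0(i-1)$. This profile is admissible, and Theorem \ref{thm:gen}
for it is \cite[Theorem 4.1]{CS}.
\end{rem}

Theorem \ref{thm:main} follows at once. For $p\le4$, take the step profile and
use Lemma \ref{lem:step}. For $p>4$, take
\[
\frac1{q_j}=\max\Big\{\frac1p,\ \frac12+\frac j{2r}\Big\}\qquad(j\le0),
\]
which is admissible with $K=\lceil r\rceil$, and apply Theorem \ref{thm:gen}
with $k_0+K$ in place of $k_0$. Since $2\le q_j\le p$, and $\eps2^j\simeq1$ for
$J^\eps\le j<J^\eps+K$, Bernstein's inequality gives
$X^q_{J^\eps+K,0}\lesssim X_{J^\eps,0}$ and
$X_{J^\eps+K}\lesssim X^q_{J^\eps+K}$.

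The rest of this section proves Theorem \ref{thm:gen}.

\subsection{Rescaling}
Let $J=J^\eps$, $\mu=\eps2^J\in(2^{k_0-1},2^{k_0}]$ and
$\sigma=\cg\bar c\mu$. Define
\begin{equation}\label{resc}
(a,u,w)(t,x)=\mu\,(c,\eps v,\eps\cW)(\eps^2t,2^{-J}x),\qquad U=(a,u).
\end{equation}
Then $w=u+(\sigma+\cg a)\nabla a$, and \eqref{sym} becomes
\begin{equation}\label{norm}
\left\{\begin{aligned}
&\partial_ta+u\cdot\nabla a+(\sigma+\cg a)\dv u=0,\\
&\partial_tu+u\cdot\nabla u+(\sigma+\cg a)\nabla a+u=0.
\end{aligned}\right.
\end{equation}
Equivalently, $\partial_tU+\cA U+\sum_kB^k(U)\partial_kU=0$, where
\[
\cA U=(\sigma\dv u,\ \sigma\nabla a+u),\qquad
B^k(U)=\begin{pmatrix}u^k&\cg a\,\mathbf e_k^{\top}\\
\cg a\,\mathbf e_k&u^kI_d\end{pmatrix}.
\]
The matrices $B^k(U)$ are symmetric and linear in $U$. Once $k_0$ is fixed,
$\sigma$ stays in a compact subset of $(0,\infty)$ as $\eps$ varies.

The dilation in \eqref{resc} is dyadic, so it shifts the blocks by $J$ and
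preserves the quantities $2^{jd/\alpha}\|f_j\|_{L^\alpha}$. Hence, with
\[
\cD(t)=|a|_2+|u|_1+|w|_0^\ell,
\]
we have
\begin{equation}\label{equiv}
X^q_{J,0}\simeq|U_0|_0,\qquad
X^q_J\lesssim\sup_{t\ge0}|U|_0+\int_0^\infty\cD\,dt
+\Big(\int_0^\infty|u|_0^2\,dt\Big)^{1/2}.
\end{equation}

\subsection{A priori estimates}
\begin{lem}\label{lem:apriori}
For $k_0$ sufficiently negative, there exist $\eta_0\in(0,1]$ and $C_1\ge1$
such that every solution $U\in\mathcal C^1([0,T];H^\infty)$ of \eqref{norm}
with $\cE:=\sup_{[0,T]}|U|_0\le\eta_0$ satisfies
\begin{equation}\label{apriori}
\cE+\int_0^T\cD\,dt+\Big(\int_0^T|u|_0^2\,dt\Big)^{1/2}\le C_1|U(0)|_0.
\end{equation}
\end{lem}

All these quantities are finite, since $|f|_0\lesssim\|f\|_{H^s}$ for
$s>\frac d2+1$. In the proof, suprema and time integrals are over $[0,T]$.

\subsubsection{High frequencies}
Let $j\ge0$. Applying $\ddj$ to the system gives
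\[
\partial_tU_j+\cA U_j=H_j:=-\sum_kB^k(U)\partial_kU_j-R_j,\qquad
R_j=\sum_k[\ddj,B^k(U)]\partial_kU.
\]
Set $y_j=\|U_j\|_{L^2}$ and $e_j=\cE y_j+\|R_j\|_{L^2}$. By \eqref{comm},
applied to the components of $U$,
\begin{equation}\label{ej}
\sum_{j\ge0}\omega_je_j\lesssim\cE|U|_2\lesssim\cE\cD.
\end{equation}
By \eqref{emb}, $\|U\|_{W^{1,\infty}}\lesssim\cE$. Thus
$\|H_j\|_{L^2}\lesssim2^je_j$ and, integrating by parts with the symmetry of
$B^k$, $|\langle H_j,U_j\rangle|\lesssim e_jy_j$. It follows that
\begin{gather*}
\frac12\frac d{dt}y_j^2+\|u_j\|_{L^2}^2\le Ce_jy_j,\\
\frac d{dt}\langle\nabla a_j,u_j\rangle+\sigma\|\nabla a_j\|_{L^2}^2
\le\sigma\|\dv u_j\|_{L^2}^2-\langle\nabla a_j,u_j\rangle+C4^je_jy_j.
\end{gather*}
By Young's inequality and $\|\nabla a_j\|_{L^2}\ge\frac342^j\|a_j\|_{L^2}$, the
second line implies
\[
4^{-j}\frac d{dt}\langle\nabla a_j,u_j\rangle+\frac\sigma4\|a_j\|_{L^2}^2
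\le C\|u_j\|_{L^2}^2+Ce_jy_j.
\]
For a small fixed $\kappa>0$, the functional
$\cL_j^2=y_j^2+\kappa4^{-j}\langle\nabla a_j,u_j\rangle$ is therefore
comparable to $y_j^2$ and satisfies
$\frac d{dt}\cL_j^2+C^{-1}\cL_j^2\le Ce_j\cL_j$. We divide by
$(\cL_j^2+\tau)^{1/2}$, integrate and let $\tau\to0$. This gives
$\sup y_j+\int y_j\lesssim y_j(0)+\int e_j$. Summing with \eqref{ej}, we obtain
\begin{equation}\label{high}
\sum_{j\ge0}\omega_j\sup\|U_j\|_{L^2}+\int|U|^h
\lesssim|U(0)|_0+\cE\int\cD.
\end{equation}

\subsubsection{Low and medium frequencies}
Introduce the enthalpy $n=a+\frac{\cg}{2\sigma}a^2$. Then $w=u+\sigma\nabla n$
and $(\sigma+\cg a)^2=\sigma(\sigma+2\cg n)$. Multiplying the first equation of
\eqref{norm} by $1+\cg a/\sigma$, we get
\[
\partial_tn+\sigma\dv u=F:=-u\cdot\nabla n-2\cg\,n\dv u,\qquad
\partial_tu+w=G:=-u\cdot\nabla u.
\]

We first bound the nonlinear terms. By \eqref{prod2},
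\begin{equation}\label{na}
|n-a|_0\lesssim|a|_0^2\le\cE^2,\qquad|n-a|_2\lesssim\cE\cD.
\end{equation}
As $\cE\le1$, this gives $|n|_0\lesssim|a|_0\le\cE$ and $|n|_2\lesssim\cD$,
hence $|n|_1\lesssim\sqrt{\cE\cD}$ by \eqref{scale}. Using
$u=w-\sigma\nabla n$ for the blocks $j<0$, we find $|u|_0\lesssim\cD+|n|_1$.
Since also $|u|_0\le\cE$,
\begin{equation}\label{u2}
|u|_0\lesssim\min\{\cE,\cD\}+\sqrt{\cE\cD}\lesssim\sqrt{\cE\cD}.
\end{equation}
Now \eqref{prod1} yields
\begin{equation}\label{FG}
|(F,G)|_0^\ell\lesssim|u|_0|n|_1+|(n,u)|_0\big(|u|_1+|n|_2\big)
\lesssim\cE\cD.
\end{equation}

Next, in terms of $(n,w)$, the system reads
\begin{align*}
\partial_tn-\sigma^2\Delta n&=F-\sigma\dv w,\\
\partial_tw+w&=G+\sigma\nabla F-\sigma^2\nabla\dv w+\sigma^3\nabla\Delta n.
\end{align*}
Let $j<0$ and $\nu=\sigma2^j$, assume $\sigma\le1$, and write $\|\cdot\|$ for
the norm of $L^{q_j}$. By Duhamel's formula and (T1), there is a constant
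$C_0\ge1$, depending only on $d$, such that
\begin{align*}
\sup\|n_j\|+\nu^2\int\|n_j\|
&\le C_0\Big(\|n_j(0)\|+\int\|F_j\|+\nu\int\|w_j\|\Big),\\
\sup\|w_j\|+\int\|w_j\|
&\le C_0\Big(\|w_j(0)\|+\int\|(F_j,G_j)\|+\nu^2\int\|w_j\|
 +\nu^3\int\|n_j\|\Big).
\end{align*}
Choose $k_0$ so that $\cg\bar c\,2^{k_0}\le1/(4C_0)$. Then
$\nu\le\sigma\le1/(4C_0)$, and in the sum of the two inequalities the terms
containing $\nu$ on the right are absorbed by the left-hand side. We multiply by
$\omega_j$, sum over $j<0$, and use \eqref{FG} and
$\|u_j\|\lesssim\|w_j\|+2^j\|n_j\|$ to get
\begin{equation}\label{low}
\sup|(n,u)|_0^\ell+\int\big(|n|_2^\ell+|u|_1^\ell+|w|_0^\ell\big)
\lesssim|U(0)|_0+\cE\int\cD.
\end{equation}

Together, \eqref{high}, \eqref{low} and \eqref{na} give
\[
\cE+\int\cD\lesssim|U(0)|_0+\cE\Big(\cE+\int\cD\Big).
\]
The last term is absorbed if $\eta_0$ is small. By \eqref{u2},
$\int|u|_0^2\lesssim\cE\int\cD$, and Lemma \ref{lem:apriori} is proved. \qed

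\subsection{Global well-posedness}
\subsubsection{Uniqueness}
Let $U,\widetilde U$ be bounded Lipschitz solutions of \eqref{norm} on
$[0,T]\times\R^d$. Set $Z=\widetilde U-U$ and $\bar U=(\sigma/\cg,0)$. Then
\[
\partial_tZ+\sum_kB^k(\bar U+U)\partial_kZ+(0,\widetilde u-u)
=-\sum_kB^k(Z)\partial_k\widetilde U.
\]
By symmetry, $\partial_t|Z|^2+\sum_k\partial_k\big(B^k(\bar U+U)Z\cdot Z\big)
\le M|Z|^2$ almost everywhere, with $M$ depending on the Lipschitz norms. Let
$\Lambda=\sigma+(1+\cg)\|U\|_{L^\infty}$, which bounds the norm of
$\sum_k\xi_kB^k(\bar U+U)$ for $|\xi|=1$. Integration over a truncated cone and
Gronwall's lemma give, for $0\le t\le T$ and $R>\Lambda t$,
\begin{equation}\label{cone}
\int_{B(x_0,R-\Lambda t)}|Z(t)|^2dx\le e^{Mt}\int_{B(x_0,R)}|Z(0)|^2dx.
\end{equation}
In particular, $Z(0)=0$ implies $Z=0$.

\subsubsection{Existence}
Fix a real Schwartz function $\theta$ with $\theta(0)=1$ and compact spectrum.
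Set
\[
U_0^{(i)}=\theta(2^{-i}\cdot)\,\dot S_iU_0.
\]
These are Schwartz functions, and they converge to $U_0$ locally uniformly. For
large $i$, all nonzero blocks of $\theta(2^{-i}\cdot)$ have index $j<-K$, so
$|\theta(2^{-i}\cdot)|_0=\|\theta\|_\cB$. Hence
$|U_0^{(i)}|_0\lesssim|U_0|_0$ by \eqref{prod2}.

Let $U^{(i)}$ be the maximal smooth solution given by (T3). If $\eta$ is small,
then $C_1|U_0^{(i)}|_0<\eta_0$. By continuity of $t\mapsto|U^{(i)}(t)|_0$ and
Lemma \ref{lem:apriori}, the bound \eqref{apriori} holds on the whole interval
of existence. It controls $\|U^{(i)}\|_{W^{1,\infty}}$, so $U^{(i)}$ is global.

By the equations, the $U^{(i)}$ are uniformly bounded and uniformly Lipschitz
on $\R^+\times\R^d$. A subsequence converges locally uniformly, with
derivatives converging weakly-$*$ in $L^\infty$. The limit $U$ is a bounded
Lipschitz solution with data $U_0$. By dominated convergence, the blocks
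$U_j^{(i)}$ and $w_j^{(i)}=u_j^{(i)}+\sigma\nabla n_j^{(i)}$ converge pointwise.
By Fatou's lemma, $U$ satisfies \eqref{apriori} for all $T$, with a larger
constant.

It remains to check that $U(t)\in\mathcal S_h'$. The series $\sum_jU_j(t)$
converges in $W^{1,\infty}$ to a function that vanishes at infinity together
with its gradient. The difference $U(t)-\sum_jU_j(t)$ is bounded and has
spectrum in $\{0\}$, so it is a constant $(a_\infty(t),u_\infty(t))$. Letting
$|x|\to\infty$ in the time-integrated form of \eqref{norm} gives
$a_\infty(t)=0$ and $u_\infty(t)=-\int_0^tu_\infty$. Thus the constant is zero.
In view of \eqref{equiv}, Theorem \ref{thm:gen} is proved. \qed

\section{Proof of Theorem \ref{thm:relax}}\label{sec:relax}
As in \cite{CBD3,CS}, we treat $\cW$ as a source term in the porous medium
equation. We use the norms $\tL^m(\dB^s_{p,1})$ recalled in (T2). By (T2),
\[
\|f\|_\cZ=\|f\|_{\tL^\infty(\cB)}+\|\nabla f\|_{\tL^2(\cB)}
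\]
defines a Banach algebra $\cZ$.

\medskip\noindent\emph{Step 1: uniform bounds.}
We claim that, in the variables \eqref{resc},
\begin{equation}\label{tilde}
\|(U,\nabla U,w)\|_{\tL^\infty(\cB)}+\|\nabla a\|_{\tL^2(\cB)}
+\|w\|_{L^1(\cB)}\lesssim\eta.
\end{equation}
By Fatou's lemma it suffices to consider the smooth solutions $U^{(i)}$. First,
$\|w\|_\cB\lesssim|w|_0^\ell+|(n,u)|^h\lesssim\cD$. From \eqref{norm},
\eqref{emb}, \eqref{u2} and $|a|_1^2\le\cE\cD$ we then get
$\|\partial_tU\|_\cB\lesssim\cD$. The inequality
\begin{equation}\label{ftc}
\sup_t\|f_j\|_{L^p}\le\|f_j(0)\|_{L^p}+\int_0^\infty\|\partial_tf_j\|_{L^p}dt
\end{equation}
now controls the blocks $j<0$ of $(U,\nabla U)$ in $\tL^\infty(\cB)$, and
\eqref{high} controls the blocks $j\ge0$. The bound on
$w=u+(\sigma+\cg a)\nabla a$ follows from (T2). The bound on $\nabla a$ follows
from $\int|a|_2\lesssim\eta$, from
$\|a_j\|_{L^2_tL^p}^2\le\|a_j\|_{L^\infty_tL^p}\|a_j\|_{L^1_tL^p}$ and from the
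Cauchy--Schwarz inequality in $j$. This proves \eqref{tilde}.

Interpolating in time and undoing \eqref{resc}, we obtain
\begin{equation}\label{W}
\|c\|_\cZ\lesssim\eta,\qquad
\|\cW\|_{\tL^m(\cB)}\lesssim\eta\,\eps^{\frac2m-1}\quad(1\le m\le\infty).
\end{equation}
Likewise, $\partial_t\cN=P'(\cN)\Delta\cN+P''(\cN)|\nabla\cN|^2$ has norm
$O(\eta)$ in $L^1(\cB)$. So \eqref{ftc} and the same interpolation give
$\|\cN-1\|_\cZ\lesssim\eta$. The functions
\[
\rho-1=(1+c/\bar c)^{1/\cg}-1,\qquad
\Gamma=\int_0^1P'\big(\tau\rho+(1-\tau)\cN\big)d\tau-P'(1)
\]
are convergent power series in $(c,\cN-1)$ without constant term. Hence
$\|(\rho-1,\Gamma)\|_\cZ\lesssim\eta$.

\medskip\noindent\emph{Step 2: the error.}
The difference $\zeta=\rho-\cN$ solves
\[
\partial_t\zeta-P'(1)\Delta\zeta=\dv S,\qquad S=\nabla(\Gamma\zeta)-\rho\cW.
\]
Let $m=2/(1+\delta)$, and take all time norms on $[0,T]$. Duhamel's formula,
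(T1) and Young's inequality in time give
\[
2^{-j\delta}\|\zeta_j\|_{L^\infty_tL^p}+2^j\|\zeta_j\|_{L^m_tL^p}
\lesssim2^{-j\delta}\|\zeta_j(0)\|_{L^p}+\|S_j\|_{L^m_tL^p}.
\]
Set $Y=\|\zeta\|_{\tL^\infty(\dB^{d/p-\delta}_{p,1})}
+\|\zeta\|_{\tL^m(\dB^{d/p+1}_{p,1})}$. By (T2) and \eqref{W},
\[
Y\lesssim\|\zeta(0)\|_{\dB^{d/p-\delta}_{p,1}}+\eps^\delta
+\|\Gamma\|_\cZ\Big(\|\nabla\zeta\|_{\tL^m(\cB)}
+\|\zeta\|_{\tL^{2/\delta}(\cB)}\Big).
\]
We may assume that the first term on the right is finite. The bracket is finite
because $\zeta\in\cZ$ and $T<\infty$, so $Y<\infty$. By H\"older's inequality
in $t$ and $j$, the bracket is at most $CY$. For small $\eta$ the last term is
absorbed, and we let $T\to\infty$. \qed

\begin{rem}\label{rem:rate}
Take $\eps=2^{-k}$ and a fixed small Schwartz datum $U_0=(0,u_0)\ne0$ in
\eqref{resc}. Then $\rho_0=1$, and $w\ne0$ does not depend on $k$. So
$\|\cW\|_{L^m(\R^+;\cB)}$ is a fixed positive multiple of $\eps^{2/m-1}$.
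\end{rem}

\appendix
\section{Toolbox and proof of the product and commutator estimates}
\label{app:A}
\subsection{Toolbox}
\begin{itemize}
\item[(T1)] \cite[Lemmas 2.1 and 2.4]{BCD} For $1\le\alpha\le\beta\le\infty$,
with constants depending only on $d$,
\begin{gather*}
\|f_j\|_{L^\beta}\lesssim2^{jd(\frac1\alpha-\frac1\beta)}\|f_j\|_{L^\alpha},
\qquad\|\nabla f_j\|_{L^\alpha}\simeq2^j\|f_j\|_{L^\alpha},\\
\|e^{t\Delta}f_j\|_{L^\alpha}\le Ce^{-4^jt/C}\|f_j\|_{L^\alpha}.
\end{gather*}

\item[(T2)] \cite[Corollary 2.54 and Section 2.6.3]{BCD} The space $\cB$ is a
Banach algebra embedded in $L^\infty$. The Chemin--Lerner norms
$\|f\|_{\tL^m(\dB^s_{p,1})}=\sum_j2^{js}\|f_j\|_{L^m_tL^p}$ dominate the norms
of $L^m(\dB^s_{p,1})$, and
\[
\|fg\|_{\tL^m(\cB)}\lesssim\|f\|_{\tL^{m_1}(\cB)}\|g\|_{\tL^{m_2}(\cB)}
\qquad\text{if }\ \frac1m=\frac1{m_1}+\frac1{m_2}.
\]

\item[(T3)] (Local theory of symmetric hyperbolic systems, \cite{Ka},
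\cite[Chapter 2]{Ma}, \cite[Chapter 4]{BCD}.) For
$U_0\in H^\infty=\bigcap_sH^s$, system \eqref{norm} has a maximal solution
$U\in\mathcal C^1([0,T^*);H^\infty)$. For each integer $s>\frac d2+1$,
\[
\|U(t)\|_{H^s}\le C_s\|U_0\|_{H^s}
\exp\Big(C_s\int_0^t\|\nabla U\|_{L^\infty}d\tau\Big).
\]
If $T^*<\infty$, then $\|U(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.
\end{itemize}

\subsection{Proof of Lemma \ref{lem:comm}}
Let $h$ be the convolution kernel of $\dot\Delta_0$. Then
\[
\fC_j(f,g)(x)=\int2^{jd}h(2^jy)\big(f(x-y)-f(x)\big)\nabla g(x-y)\,dy.
\]
Since $\|f(\cdot-y)-f\|_{L^\alpha}\le|y|\,\|\nabla f\|_{L^\alpha}$, we obtain
the classical bound \cite[Lemma 2.97]{BCD}
\begin{equation}\label{kernel}
\|\fC_j(f,g)\|_{L^{q_j}}+\|\fC_j(g,f)\|_{L^{q_j}}
\lesssim2^{-j}\|\nabla f\|_{L^\alpha}\|\nabla g\|_{L^\beta},\qquad
\frac1\alpha+\frac1\beta=\frac1{q_j}.
\end{equation}
The functions $\dot S_{j-2}f$ and $\dot S_{j-2}g$ have spectrum in
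$\{|\xi|\le2^j/3\}$. As $\frac23<\frac34$, we have
$\fC_j(\dot S_{j-2}f,\dot S_{j-2}g)=0$. By bilinearity,
\begin{equation}\label{cut}
\fC_j(f,g)=\sum_{k\ge j-2}\Big(\fC_j(f,g_k)+\fC_j(f_k,\dot S_{j-2}g)\Big).
\end{equation}
We claim that, for $j\ge-K$ and $k\ge j-2$,
\begin{equation}\label{block}
\omega_j\Big(\|\fC_j(f,g_k)\|_{L^{q_j}}+\|\fC_j(g_k,f)\|_{L^{q_j}}\Big)
\lesssim2^{(j-k)d/p}\,N(f)\,\omega_k\|g_k\|_{L^{q_k}}.
\end{equation}
If $k\in\{j-2,j-1\}$, use \eqref{kernel} with $\beta=q_k$. Then $\alpha\ge r$
by \eqref{adm}, and $\omega_j\lesssim\omega_k$, which gives \eqref{block}. If
$k\ge j$, use \eqref{kernel} with $\alpha=\infty$, and then Bernstein's
inequality from $L^{q_k}$ to $L^{q_j}$. The coefficient of
$N(f)\|g_k\|_{L^{q_k}}$ is, up to a constant,
\[
\omega_j2^{k-j}2^{kd(1/q_k-1/q_j)}\le2^K2^{(j-k)d/q_j}\omega_k
\le2^K2^{(j-k)d/p}\omega_k.
\]
This proves \eqref{block}.

We apply \eqref{block} to both terms of \eqref{cut}, noting that
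$N(\dot S_{j-2}g)\lesssim N(g)$. Summing first over $j\le k+2$, we get
\[
\sum_{j\ge-K}\omega_j\|\fC_j(f,g)\|_{L^{q_j}}\lesssim
\sum_{k\ge-K-2}\omega_k\Big(N(f)\|g_k\|_{L^{q_k}}+N(g)\|f_k\|_{L^{q_k}}\Big).
\]
We conclude by \eqref{scale} and \eqref{emb}. \qed

\subsection{Proof of Lemma \ref{lem:prod}}
\emph{Blocks $j\ge-K$.} Since $\ddj(f\nabla g)=f\nabla g_j+\fC_j(f,g)$,
estimates \eqref{scale}--\eqref{comm} give
\[
\sum_{j\ge-K}2^{-j}\omega_j\|\ddj(f\nabla g)\|_{L^{q_j}}
\lesssim|f|_0|g|_2+|f|_2|g|_0.
\]
This bounds the contribution of these blocks to \eqref{prod1}. It also bounds
their contribution to \eqref{prod2}, because
$\|\ddj(fg)\|_{L^{q_j}}\lesssim2^{-j}\|\ddj(f\nabla g+g\nabla f)\|_{L^{q_j}}$.

\smallskip\noindent\emph{Blocks $j<-K$.} Here $q_j=p$. For \eqref{prod1}, and
for \eqref{prod2} with $s=0$, it suffices to use \eqref{emb} and the fact that
$\cB$ is an algebra. For $s=2$, let $f'=\dot S_0f$ and $g'=\dot S_0g$. We have
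$\|\nabla^kf'\|_\cB\lesssim|f|_k$ for $k=0,1,2$ and
$\|f-f'\|_\cB\lesssim|f|_2$, and similarly for $g$. The contribution of these
blocks is thus bounded by a multiple of
\[
\|\nabla^2(f'g')\|_\cB+\|fg-f'g'\|_\cB
\lesssim|f|_0|g|_2+|f|_1|g|_1+|f|_2|g|_0.
\]
By \eqref{scale}, the middle term is at most the sum of the other two. \qed

\section{The case of a single threshold}\label{app:B}
In this appendix we use the step profile and write
$\Pi=1-\dot S_0=\sum_{j\ge0}\ddj$.

\subsection{Proof of Lemma \ref{lem:step}}
We may assume $d\ge5$, since otherwise the profile is admissible. For $j\ge2$,
the proof of Lemma \ref{lem:comm} applies unchanged, because
$q_{j-2}=q_j$. Let $j\in\{0,1\}$, so that $\ddj=\ddj\Pi$. Write
$f'=\dot S_{-2}f$ and $f''=f-f'$, and similarly for $g$. Then
\[
\fC_j(f,g)=\ddj\Pi(f'\nabla g''+f''\nabla g')+\ddj(f''\nabla g'')-f\nabla g_j.
\]
Set $[z]=\|z\|_{L^4}+\|\Pi z\|_{L^2}$. As $p\le4$, we have
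$[f'']\lesssim|f|_2$ and $[\nabla g'']\lesssim|g|_2$. The last two terms above
are handled by H\"older's inequality. For the first one, it is enough to prove
\begin{equation}\label{mult}
\|\Pi(bz)\|_{L^2}\lesssim\|b\|_\cB\,[z]
\qquad\text{whenever $b$ has spectrum in }B(0,1).
\end{equation}
We have $\Pi(bz)=b\Pi z-[\dot S_0,b]z$. Applying Taylor's formula to
$b(x-y)-b(x)$ in the integral that represents the commutator, we get, with
$\frac1m=\frac12-\frac1d$,
\[
\|[\dot S_0,b]z\|_{L^2}\lesssim\sum_{1\le|\beta|<d}
\|\partial^\beta b\|_{L^d}\|(\partial^\beta\chi)(D)z\|_{L^m}
+\|\nabla^db\|_{L^4}\|z\|_{L^4}.
\]
By Bernstein's inequality, all these norms of $b$ are $O(\|b\|_\cB)$. It
remains to show that $\|(\partial^\beta\chi)(D)z\|_{L^m}\lesssim[z]$.

Let $\Phi(\lambda,x)=(z-\chi(\lambda D)z)(x)$ for $\lambda\in I=[\frac12,1]$.
Since $\chi$ is radial and nonincreasing, for $\lambda<1$ the symbol
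$1-\chi(\lambda\xi)$ is the product of $1-\chi(\xi)$ and a smooth function with
values in $[0,1]$. Hence $\|\Phi(\lambda)\|_{L^2}\le[z]$. Moreover,
$\|\partial_\lambda^k\Phi(\lambda)\|_{L^4}\le C_k[z]$ for every $k\ge0$. For
$1\le k<d$, Sobolev's embedding and interpolation on $I$ give
\[
|\partial_\lambda^k\Phi(1,x)|\lesssim\|\Phi(\cdot,x)\|_{H^d(I)}
\lesssim\|\Phi(\cdot,x)\|_{L^2(I)}^{1-4/d}\,
\|\Phi(\cdot,x)\|_{H^{d^2}(I)}^{4/d}.
\]
The two norms on the right are $O([z])$ in $L^2_x$ and $L^4_x$, respectively.
By H\"older's inequality, $\|\partial_\lambda^k\Phi(1)\|_{L^m}\lesssim[z]$.

Finally, write $\chi(\xi)=\chi_0(|\xi|)$ and
$\psi_k(\xi)=|\xi|^k\chi_0^{(k)}(|\xi|)$, so that
$\partial_\lambda^k\Phi(1)=-\psi_k(D)z$. The $\psi_k$ are supported in an
annulus. By the chain rule, $\partial^\beta\chi$ is therefore a combination of
$\psi_1,\dots,\psi_{|\beta|}$ with coefficients in $\mathcal C_c^\infty$. Such
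coefficients are $L^m$ multipliers, and \eqref{mult} follows. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
We place a wide wave packet just below the threshold and observe its second
harmonic. After the rescaling \eqref{resc}, we deal with \eqref{norm} for a
fixed $\sigma>0$. With $\theta$ as in Section \ref{sec:gwp} and $L$ large, let
\[
U_0=(a_0,0),\qquad a_0(x)=L^{-d/4}\,\theta(x/L)\cos\big(\tfrac7{10}x_1\big).
\]
The spectrum of $a_0$ lies in $\{\frac23<|\xi|<\frac34\}$, so only the block
$j=-1$ is nonzero. As $p>4$,
\[
|U_0|_0\lesssim\|a_0\|_{L^p}\lesssim L^{\frac dp-\frac d4}\longrightarrow0.
\]

Let $U$ be the maximal smooth solution. We bound it by localizing the data, in
the spirit of \cite{Ka}. Fix an integer $s>\frac d2+1$ and
$\phi\in\mathcal C_c^\infty$ equal to $1$ on $B(0,\sigma+2)$. For every $x_0$,
the datum $\phi(\cdot-x_0)U_0$ has $H^s$ norm $O(L^{-d/4})$. By (T3) and a
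continuity argument, its solution exists on $[0,1]$ and has $W^{1,\infty}$ norm
$O(L^{-d/4})$, uniformly in $x_0$. By \eqref{cone}, this solution coincides with
$U$ on $B(x_0,1)$. Using (T3) again, we see that $U$ exists on $[0,1]$ and
satisfies there
\[
\|U\|_{W^{1,\infty}}\lesssim L^{-d/4},\qquad
\|U\|_{H^s}\lesssim\|U_0\|_{H^s}\lesssim L^{d/4}.
\]
Consequently, the nonlinear term $Q=-\sum_kB^k(U)\partial_kU$ obeys
\[
\|Q\|_{H^1}+\|\partial_tQ\|_{L^2}
\lesssim\|U\|_{W^{1,\infty}}\|U\|_{H^2}\lesssim1.
\]
The semigroup $e^{-t\cA}$ is contractive on $L^2$ and commutes with $\Pi$, and
$\Pi U_0=0$. Therefore, in $L^2$ and uniformly in $L$,
\[
\Pi U(t)=\int_0^te^{-(t-\tau)\cA}\,\Pi Q(\tau)\,d\tau=t\,\Pi Q(0)+O(t^2).
\]
Now $Q(0)=(0,-\frac\cg2\nabla a_0^2)$. Since $\frac75>\frac43$, for large $L$,
\[
\Pi Q(0)=\Big(0,\ -\frac\cg4L^{-d/2}\,
\nabla\big(\theta^2(x/L)\cos(\tfrac75x_1)\big)\Big).
\]
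The $L^2$ norm of this function has a positive limit as $L\to\infty$. For a
small fixed $t>0$, the quantity $|U(t)|^h\ge\|\Pi U(t)\|_{L^2}$ thus stays
bounded away from zero. By uniqueness, every solution with $X_J<\infty$ agrees
with $U$ on $[0,1]$, so the bound $X_J\le CX_{J,0}$ fails for large $L$. \qed

\end{document}
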